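\documentclass[10pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Er}{\mathbb{R}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Penalty approximation at a corner]{Over-damped penalty
approximation at a corner: a short proof of convergence to Moreau's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle moves freely in a plane wedge whose walls are modeled by a
damped spring of stiffness $k$. Paoli and Schatzman proved that, if the
spring is over-damped and the first impact misses the vertex, the motion
converges as $k\to\infty$ to the one selected by Moreau's rule.

We give an elementary proof which treats all angles together and needs no
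asymptotic expansion. It also covers critical damping, and it bounds the
error by $O(k^{-1/2})$ on compact time intervals, uniformly in the angle.
\end{abstract}

\maketitle

\section{Introduction}

The approximation of impacts by stiff springs was first studied for
conservative systems; see for example \cite{schatz78}. Paoli and Schatzman
\cite{pasc93} added a normal damping term and obtained, for a convex set
with smooth boundary, impacts with loss of energy in the limit.

The same authors treated a corner in \cite{pasc01}. For a free particle in
a plane wedge, with an over-damped penalty and a first impact away from
the vertex, they showed that the limit obeys Moreau's rule \cite{moreau}:
at each impact, the velocity is replaced by its projection on the tangent
cone. Their proof follows the distance to the vertex through three
regimes. The first two are described by asymptotics, each validated by a
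contraction argument in a weighted norm, and the third by Lyapunov
functionals. The right angle requires an additional argument. They returned
to multiple constraints in \cite{pasc02}, which we have not consulted; the
proof in \cite{pasc01} is the only one known to us.

Here we prove this theorem, that is, Theorems 4.2 and 7.2 of
\cite{pasc01}, by estimating a single number: the tangential speed with
which the particle reaches the second side. We keep from \cite{pasc01} the
decomposition of the plane, the polar equations, the energy, and the
inequality of Lemma~\ref{lem:positive}. The idea of using this inequality
to bound the energy at a moment when the particle approaches the vertex
also comes from Section~6 of that article. What is new is to cut the
trajectory at the equilibrium radius of the radial equation, and to bound
directly the impulse received inside that radius. This makes both
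asymptotics unnecessary. No result of \cite{pasc01} is assumed.

\section{The problem, the strategy, and the motion along the first side}

Write $n(\theta)=(\cos\theta,\sin\theta)$ and
$m(\theta)=(-\sin\theta,\cos\theta)$. For $\bar\theta\in(0,\pi)$, the set
of constraints is the cone
\[
K=\{x\in\Er^2: x\cdot n(0)\le0,\ x\cdot n(\bar\theta)\le0\}.
\]
Its complement is covered by three regions, on which the projection $P_K$
is explicit:
\begin{align*}
\calr_1&=\{r\,n(0)+s\,m(0): r\ge0,\ s\le0\}, & P_Kx&=s\,m(0),\\
\calr_2&=\{r\,n(\theta): r\ge0,\ 0\le\theta\le\bar\theta\}, & P_Kx&=0,\\
\calr_3&=\{r\,n(\bar\theta)+s\,m(\bar\theta): r\ge0,\ s\ge0\},
& P_Kx&=s\,m(\bar\theta).
\end{align*}
In all three, $r$ is the distance to $K$. Put $G(x,v)=0$ for $x\in K$, and
$G(x,v)=(v\cdot\nu)\nu$ with $\nu=(x-P_Kx)/\abs{x-P_Kx}$ for $x\notin K$.
The penalized problem is
\begin{equation}\label{approx}
\begin{split}
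&\ddot u_k+2\alpha\sqrt k\,G(u_k,\dot u_k)+k(u_k-P_Ku_k)=0,\\
&u_k(0)=(0,-bt_0),\quad \dot u_k(0)=(a,b),
\end{split}
\end{equation}
where $a$, $b$ and $t_0$ are arbitrary positive numbers; these are the
initial data of \cite{pasc01}. A solution is a $C^1$ function with locally
Lipschitz derivative which satisfies the equation almost everywhere. We
assume $\alpha\ge1$, so that the roots
\[
\xi_1=-\alpha+\sqrt{\alpha^2-1},\quad \xi_2=-\alpha-\sqrt{\alpha^2-1}
\]
of $\xi^2+2\alpha\xi+1$ satisfy $\xi_2\le-1\le\xi_1<0$.

Let $z^+=\max(z,0)$ and $c=b(\cos\bar\theta)^+$. Moreau's rule replaces
the velocity by $(0,b)$ at time $0$, and then by
$P_K(0,b)=c\,m(\bar\theta)$ at time $t_0$, when the vertex is reached. The
resulting motion is
\[
u_\infty(t)=\begin{cases}
(t-t_0)\,(0,b)&\text{if $0\le t\le t_0$,}\\
(t-t_0)\,c\,m(\bar\theta)&\text{if $t\ge t_0$.}
\end{cases}
\]
Thus the particle slides along the second side if $\bar\theta<\pi/2$, and
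stops at the vertex if $\bar\theta\ge\pi/2$.

\begin{theorem}\label{thm:main}
Let $\alpha\ge1$ and $\bar\theta\in(0,\pi)$. Problem \eqref{approx} has a
unique solution, and $u_k\to u_\infty$ uniformly on compact subsets of
$\Er^+$ as $k\to\infty$. More precisely, if $T=t_0\sqrt k$ is so large
that
\begin{equation}\label{large}
T\ge1,\quad aTe^{\xi_1T}<b,
\end{equation}
then for all $t\ge0$
\begin{equation}\label{error}
\abs{u_k(t)-u_\infty(t)}\le\frac{\sqrt{a^2+b^2}+\pi b}{\sqrt k}
+17\alpha\sqrt{abT}\,e^{\xi_1T/2}\,(t-t_0)^+.
\end{equation}
\end{theorem}

The proof goes as follows. After scaling, the particle crosses $\calr_2$
under a central force, with a very small angular momentum $\rho^2$. While
it stays within distance $\rho$ of the vertex, its velocity changes by only
$O(\rho)$. If it gets farther away, its tangential speed is $O(\rho)$ from
then on, and this can happen only when $c=O(\rho)$. In both cases it
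reaches $\calr_3$ with tangential speed $c+O(\rho)$.

The assumption $\alpha\ge1$ is used through the following fact.

\begin{lemma}\label{lem:positive}
Suppose that $\ddot r+2\alpha\dot r+r\ge0$ on an interval, and that
$r\ge0$ and $\dot r-\xi_1r>0$ at its left end. Then $r>0$ and
$\dot r-\xi_1r>0$ on the rest of the interval. In particular,
$\dot r+r\ge0$.
\end{lemma}

\begin{proof}
The function $p=\dot r-\xi_1r$ satisfies $\dot p-\xi_2p\ge0$, so it stays
positive. Hence $e^{-\xi_1\tau}r(\tau)$ is strictly increasing. The last
assertion follows from $\xi_1\ge-1$.
\end{proof}

Since $K$ is a cone, the function
\[
U(\tau)=\sqrt k\,u_k\bigl(t_0+\tau/\sqrt k\bigr),\quad \tau\ge-T,
\]
solves the equation in \eqref{approx} with $k=1$, with $U(-T)=(0,-bT)$
and $\dot U(-T)=(a,b)$. From now on, dots are derivatives in $\tau$, and
$r(\tau)$ is the distance from $U(\tau)$ to $K$.

In $\calr_1$ the system decouples: $U=(r,b\tau)$, where
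\begin{equation}\label{linear}
\ddot r+2\alpha\dot r+r=0,
\end{equation}
$r(-T)=0$ and $\dot r(-T)=a$. By Lemma~\ref{lem:positive}, this describes
the motion on all of $[-T,0]$. Integrating
$\dot r-\xi_1r=ae^{\xi_2(\tau+T)}$, we find
\[
aTe^{\xi_2T}\le r(0)=a\int_0^Te^{\xi_1(T-\sigma)+\xi_2\sigma}\,d\sigma
\le aTe^{\xi_1T}.
\]
Define
\begin{equation}\label{rho}
\rho=\sqrt{b\,r(0)}\le\sqrt{abT}\,e^{\xi_1T/2}.
\end{equation}
Under \eqref{large}, we have $r(0)<b$ and
$-r(0)\le\dot r(0)\le ae^{\xi_2T}\le r(0)$, so that
\begin{equation}\label{entry}
\abs{\dot r(0)}\le r(0)<\rho.
\end{equation}

\section{Equations of the motion in $\calr_2$ and $\calr_3$}

At $\tau=0$ the particle enters $\calr_2$, at the point $(r(0),0)$ and with
velocity $(\dot r(0),b)$. In this region we write
\[
U=r\,n(\theta),\quad \dot U=\dot r\,n(\theta)+q\,m(\theta),
\quad q=r\dot\theta,
\]
and the equation of motion reads
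\begin{equation}\label{central}
\ddot U=-(2\alpha\dot r+r)\,n(\theta).
\end{equation}
The force is central, so $rq$ keeps its initial value $\rho^2$, and
\begin{equation}\label{polar}
q=\frac{\rho^2}{r},\quad \dot\theta=\frac{\rho^2}{r^2},\quad
\ddot r+2\alpha\dot r+r=\frac{\rho^4}{r^3}.
\end{equation}
The energy
\[
F=\abs{\dot U}^2+r^2=\dot r^2+\frac{\rho^4}{r^2}+r^2
\]
satisfies $\dot F=-4\alpha\dot r^2\le0$, which confines $(r,\dot r)$ to a
compact subset of $(0,\infty)\times\Er$. The solution of \eqref{polar} is
therefore global, and $\dot\theta$ has a positive lower bound. Hence
$\theta$ increases from $0$ to $\bar\theta$ in a finite time $\bar\tau$.
We put $\bar q=q(\bar\tau)>0$. Lemma~\ref{lem:positive} applies on
$[0,\bar\tau]$; thus $\dot r-\xi_1r>0$ there, and
\begin{equation}\label{slow}
\dot r+r\ge0\quad\text{on $[0,\bar\tau]$.}
\end{equation}

In $\calr_3$ the system decouples again:
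\begin{equation}\label{third}
U=r\,n(\bar\theta)+\bar q\,(\tau-\bar\tau)\,m(\bar\theta),
\end{equation}
where $r$ solves \eqref{linear}, and $r$ and $\dot r$ are continuous at
$\bar\tau$. Lemma~\ref{lem:positive} gives $r>0$ for all
$\tau\ge\bar\tau$, so the particle never leaves $\calr_3$.

We have now constructed a global solution which stays outside $K$ for
$\tau>-T$. It is unique. Indeed, since $a>0$, any solution starts by
entering the interior of $\calr_1$, where the equation is linear, and
outside $K$ the equation has a locally Lipschitz right hand side.

Finally, \eqref{linear} shows that the energy $F=\abs{\dot U}^2+r^2$
satisfies $\dot F=-4\alpha\dot r^2$ in $\calr_1$ and $\calr_3$ as well.
Therefore
\begin{equation}\label{depth}
\abs{U-P_KU}=r\le\sqrt{F(-T)}=\sqrt{a^2+b^2}
\quad\text{for all $\tau\ge-T$.}
\end{equation}

\section{The tangential speed at the exit from $\calr_2$}

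Assume \eqref{large}. Since $r(0)<\rho$, we may define $\tau_*$ as the
largest time in $[0,\bar\tau]$ such that $r\le\rho$ on $[0,\tau_*]$. Up to
this time, the motion is almost free.

\begin{lemma}\label{lem:inside}
We have $\tau_*<\pi$, and $\abs{\dot U-(0,b)}\le16\alpha\rho$ on
$[0,\tau_*]$.
\end{lemma}

\begin{proof}
On $[0,\tau_*]$ we have $\dot\theta=\rho^2/r^2\ge1$, so
$\tau_*\le\bar\theta<\pi$. By \eqref{central} and \eqref{slow},
\[
\abs{\ddot U}=\abs{2\alpha(\dot r+r)-(2\alpha-1)r}
\le2\alpha\dot r+4\alpha r.
\]
Integration gives $\abs{\dot U(\tau)-\dot U(0)}\le(2+4\pi)\alpha\rho$ for
$\tau\in[0,\tau_*]$. Moreover,
$\abs{\dot U(0)-(0,b)}=\abs{\dot r(0)}\le\rho$ by \eqref{entry}, and
$3+4\pi<16$.
\end{proof}

After $\tau_*$, the particle can come back close to the vertex only with a
small energy.

\begin{lemma}\label{lem:outside}
If $\tau_*<\bar\tau$, then $\bar q\le\sqrt3\,\rho$.
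\end{lemma}

\begin{proof}
If $r(\bar\tau)\ge\rho$, then $\bar q=\rho^2/r(\bar\tau)\le\rho$.
Otherwise, since $r(\tau_*)=\rho$, there is a last time $\sigma<\bar\tau$
at which $r=\rho$. Then $\dot r(\sigma)\le0$, while
$\dot r(\sigma)\ge-\rho$ by \eqref{slow}. Consequently
\[
\bar q^2\le F(\bar\tau)\le F(\sigma)=\dot r(\sigma)^2+2\rho^2\le3\rho^2.
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:exit}
We have $\abs{\bar q-c}\le17\alpha\rho$. Moreover, if $c>17\alpha\rho$,
then $\bar\tau=\tau_*<\pi$.
\end{proposition}

\begin{proof}
Taking the component along $m(\theta(\tau_*))$ in Lemma~\ref{lem:inside},
we obtain
\begin{equation}\label{cosine}
\abs{q(\tau_*)-b\cos\theta(\tau_*)}\le16\alpha\rho.
\end{equation}
If $\tau_*=\bar\tau$, this says that
$\abs{\bar q-b\cos\bar\theta}\le16\alpha\rho$. As $\bar q>0$, the
inequality remains true when $b\cos\bar\theta$ is replaced by its positive
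part $c$.

If $\tau_*<\bar\tau$, then $q(\tau_*)=r(\tau_*)=\rho$. The cosine decreases
on $[0,\pi]$, so \eqref{cosine} gives
\[
b\cos\bar\theta\le b\cos\theta(\tau_*)\le17\alpha\rho.
\]
Thus $c$ belongs to $[0,17\alpha\rho]$, and so does $\bar q$ by
Lemma~\ref{lem:outside}. This proves both assertions.
\end{proof}

\section{The limit for all $\bar\theta$}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Only \eqref{error} remains to be proved, since \eqref{large} holds for
large $k$. Put
$U_\infty(\tau)=\sqrt k\,u_\infty\bigl(t_0+\tau/\sqrt k\bigr)$. For
$\tau\le0$, we have $P_KU=(0,b\tau)=U_\infty$. For $\tau\ge0$, we have
$P_KU=\bar q\,(\tau-\bar\tau)^+m(\bar\theta)$ by \eqref{third}, and
$U_\infty=c\tau\,m(\bar\theta)$. Therefore
\[
\abs{P_KU-U_\infty}\le\abs{\bar q-c}\,(\tau-\bar\tau)^+
+c\min(\tau,\bar\tau)\le17\alpha\rho\,\tau+\pi b.
\]
The last inequality follows from Proposition~\ref{prop:exit}, because
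either $c\le17\alpha\rho$ or $c\bar\tau\le\pi b$. Adding \eqref{depth},
dividing by $\sqrt k$ and using \eqref{rho}, we obtain \eqref{error}.
\end{proof}

\begin{remark}
The order $k^{-1/2}$ in \eqref{error} cannot be improved: at
$t=1/\sqrt k$, the error equals $r(1-T)/\sqrt k$, which is at least
$ae^{\xi_2}/\sqrt k$.
\end{remark}

\begin{remark}
The finer description given in Theorem 4.1 of \cite{pasc01} also follows.
Fix $\alpha>1$ and $\bar\theta<\pi/2$. For large $k$ we have
$\bar\tau=\tau_*$, so Lemma~\ref{lem:inside} gives
\[
U(\bar\tau)=(r(0),0)+\bar\tau\bigl((0,b)+O(\rho)\bigr).
\]
Since $U(\bar\tau)\cdot m(\bar\theta)=0$, the exit time satisfies
$\bar\tau\sim r(0)\tan\bar\theta/b$. After the time
$\bar t=t_0+\bar\tau/\sqrt k$, the tangential coordinate of $u_k$ is
$\bar q\,(t-\bar t)\sim b\,(t-\bar t)\cos\bar\theta$. Its normal
coordinate is positive and at most
$Ck^{-1/2}\exp\bigl(\xi_1(t-\bar t)\sqrt k\bigr)$, because $r$ solves
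\eqref{linear} with data bounded by $\sqrt{a^2+b^2}$.
\end{remark}

\end{document}
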